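\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LOC}{\textnormal{LOCAL}}
\newcommand{\ON}{\textnormal{ONLINE}}
\newcommand{\RON}{\textnormal{RONLINE}}
\DeclareMathOperator{\dist}{dist}

\title{Online vs Distributed Locality of Local Problems on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study which local problems on bounded degree trees with inputs have locality $o(\log n)$ in the randomized online-LOCAL model. We show that on rooted trees they are exactly the problems with a deterministic $O(\log^* n)$ round LOCAL algorithm. This was previously known with $o(\log\log\log n)$ in place of $o(\log n)$, and the new threshold is optimal. We also show that on unrooted trees every such problem has a deterministic online algorithm of locality $2^{O(\log^* n)}$, though it need not have a sublogarithmic LOCAL algorithm.
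\end{abstract}

\section{Introduction}

This paper is about locally checkable labeling problems (LCLs) on bounded degree trees, and about how much an algorithm with a short range of vision can gain from global memory and randomness. Labels will be placed on half edges. Since our main construction glues trees together, we allow half edges which are not yet part of an edge. Fix $\Delta \geq 3$ and a finite set $I$ of \textit{inputs}.

\begin{definition}\label{def:fragment}
A \textit{fragment} is a finite tree in which each vertex has at most $\Delta$ \textit{half edges}, each carrying an input. Every edge consists of one half edge at each of its endpoints. The remaining half edges are called \textit{stubs}. An \textit{instance} is a fragment with no stubs.

This describes the \textit{unrooted setting}. In the \textit{rooted setting}, the input of a half edge also marks it as \textit{up} or \textit{down}. Each edge has one half edge of each kind, and each vertex has at most one up half edge. A vertex with none is a \textit{root}.
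\end{definition}

By counting edges, a rooted fragment has either one root and no up stub, or no root and exactly one up stub. We regard a connected set of vertices of an instance as a fragment in the obvious way. We write $B(v,r)$ for the ball of radius $r$ around $v$.

\begin{definition}\label{def:lcl}
An \textit{LCL} is a triple $\Pi = (\Sigma,\V,\E)$, where $\Sigma$ is a finite set of labels and $\V$ and $\E$ are sets of multisets from $I \times \Sigma$. A \textit{$\Pi$-coloring} of an instance assigns a label to each half edge so that the (input, label) pairs around each vertex form a member of $\V$, and those on each edge form a member of $\E$.
\end{definition}

On trees, any LCL in the sense of Naor and Stockmeyer \cite{NS} can be put in this form at the cost of an additive constant in its locality \cite{BCMOS}. We assume throughout that every instance has a $\Pi$-coloring.

In the LOCAL model \cite{Linial}, no deterministic complexity of an LCL lies between $\omega(\log^* n)$ and $o(\log n)$ \cite{CKP}. Recent work asks whether such gaps survive in stronger models. The strongest of the usual ones is randomized online-LOCAL, introduced by Akbari et al.\ \cite{A+} following \cite{AELMSS}. It simulates quantum-LOCAL, non-signaling and finitely dependent distributions, SLOCAL and dynamic-LOCAL \cite{A+}, so a lower bound for it applies to all of these at once.

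One of the main theorems of \cite{A+} is that on rooted trees, locality $o(\log\log\log n)$ in this model implies an $O(\log^* n)$ round LOCAL algorithm. Dhar et al.\ \cite{D+} raised the threshold to $o(\log n)$ for regular rooted trees without inputs, using the classification of LCLs available in that case. Results above $\log n$ appear in \cite{D+} and \cite{dAL}. This left open the range between $\log\log\log n$ and $\log n$ on general rooted trees. On unrooted trees, to our knowledge, no gap below $\log n$ was known for the model.

The classes we will compare are as follows. Algorithms know the number $n$ of vertices, and vertices have distinct identifiers of polynomial size.

\begin{definition}\label{def:models}
Let $\Pi$ be an LCL, in either setting, and let $T$ be a function of $n$.
\begin{enumerate}
\item $\Pi$ is in $\LOC(T)$ if there is a deterministic rule which labels the half edges at each vertex $v$ as a function of $B(v,T)$, and which always produces a $\Pi$-coloring.

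\item An \textit{online algorithm with locality $T$} is presented with the vertices one at a time, in an order chosen by an adversary. When $v$ is presented it is shown $B(v,T)$, and it must irrevocably label the half edges at $v$. It remembers everything it has seen. $\Pi$ is in $\ON(T)$ if some deterministic such algorithm always produces a $\Pi$-coloring.

\item $\Pi$ is in $\RON(T)$ if some randomized online algorithm with locality $T$ produces a $\Pi$-coloring with probability at least $1-1/n$, for every instance and order fixed in advance.
\end{enumerate}
\end{definition}

Clearly $\LOC(T) \subset \ON(T) \subset \RON(T)$. Our first result closes the remaining range for rooted trees.

\begin{theorem}\label{th:rooted}
In the rooted setting, $\RON(o(\log n)) = \LOC(O(\log^* n))$.
\end{theorem}

The threshold cannot be raised, as there are LCLs on rooted trees with locality $\Theta(\log n)$ in all of these models \cite{D+}. By the simulations in \cite{A+}, the theorem shows that an LCL on rooted trees with a quantum or non-signaling solution of locality $o(\log n)$ has a classical deterministic $O(\log^* n)$ round algorithm.

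Our second result is a gap for unrooted trees. Here there can be no collapse to the LOCAL model, but randomness can still be removed and the locality made almost constant.

\begin{theorem}\label{th:unrooted}
In the unrooted setting, $\RON(o(\log n)) = \ON(2^{O(\log^* n)})$. For large $\Delta$, this class is not contained in $\LOC(o(\log n))$.
\end{theorem}

In both settings, we show that a problem outside these classes needs locality $\varepsilon \log_\Delta n$ for all large $n$, with $\varepsilon > 0$ an absolute constant. We make no claim that the bound $2^{O(\log^* n)}$ is optimal. We also do not decide whether $\ON(O(1)) = \LOC(O(\log^* n))$ on unrooted trees.

The lower bound adapts an argument of Weilacher \cite{W} from computable combinatorics. He characterizes solvability by the existence of a set of labels with a closure property. If no set works, he fixes a bad configuration for each candidate set, lets the algorithm commit itself on many disjoint finite trees, reads off which labels it uses often, and joins the trees into a configuration which is bad for that set. We follow this plan with a finite set of ``behaviors'' in place of labels. The main new difficulty is that our adversary cannot see the algorithm's answers, so the bad configuration must be one it can guess with inverse polynomial probability.

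\section{Scaffolded Trees}\label{sec:scaffold}

Both theorems go through a single combinatorial condition, and everything in this section applies in both settings. The condition concerns trees which have been cut up as follows. Here $D \geq 12$ is an absolute constant whose value is fixed in Lemma \ref{lem:cuts}.

\begin{definition}\label{def:scaffold}
A set of \textit{cuts} in an instance is a set of edges, each given one direction. A cut $(x,y)$ has \textit{tail} $x$ and \textit{head} $y$. The \textit{pieces} are the components left when the cuts are deleted. The cut $(x,y)$ \textit{leaves} the piece of $x$ and \textit{enters} the piece of $y$. For $s \geq 1$, a set of cuts is an \textit{$s$-scaffold} if:
\begin{enumerate}
\item Each piece has diameter at most $Ds$ and is entered by at most four cuts.
\item For each cut $(x,y)$, no endpoint of another cut lies on $y$'s side of it within distance $s$ of $y$.
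\item In the rooted setting, cuts point away from the root and have no endpoint within distance $s$ of it.
\end{enumerate}
\end{definition}

Let $T \geq 1$, and put $s = 2T+2$ and $L = \Delta^{(D+2)s}$. Consider an $s$-scaffold. The \textit{collar} of a cut $(x,y)$ is the set of vertices on $y$'s side within distance $T$ of $y$. By (2), it lies in the piece of $y$, and two collars in the same piece are disjoint and nonadjacent. Delete from each piece its collars, and also the root if there is one. The remaining components are called \textit{tiles}. A \textit{block} consists of a tile, the cuts leaving it, and the collars of those cuts. We record three facts about blocks.

\begin{itemize}
\item A block has diameter at most $(D+1)s$, and so at most $L$ vertices.
\item At most four stubs of a block belong to its tile, since the tile meets each collar of its piece along at most one edge. In the rooted setting a block has no root, and its tile carries exactly one of its stubs, the up stub.
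\item If $x$ is the tail of a cut, then $B(x,T+1)$ lies in the block of $x$. Indeed, by (2) and (3), $x$ is at distance more than $T+1$ from the root and from the collars in its own piece. A path of length $T+1$ from $x$ can therefore leave the tile only along an outgoing cut, and it then stays in the collar of that cut.
\end{itemize}

Let $\W_T$ be the finite set of isomorphism types of blocks which have at least one stub and occur in some $s$-scaffold. A \textit{marking} of a block assigns a nonempty set of labels, called a \textit{core}, to each of its cuts. We think of the core as the labels permitted on the half edge at the tail.

Next we summarize what a marked tile or collar can do by a bounded amount of information. Summaries of this kind are standard for LCLs on trees; see \cite{CP}.

\begin{definition}\label{def:part}
A \textit{part} is a fragment, declared \textit{open} or \textit{closed}, each of whose stubs is a \textit{port}, an \textit{exit} or an \textit{entry}. There are at most $\Delta+1$ ports, and they are ordered. Each exit has a core. There is at most one entry. It comes with a core and an input, which are thought of as belonging to the missing half edge opposite to it.

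A \textit{coloring} of the part labels its half edges and the missing one opposite the entry, obeying $\V$ at all vertices and $\E$ at all edges and at the entry. For each choice $\xi$ of labels for the exits from their cores, let $R_\xi$ be the set of tuples
\[(\text{labels on the ports},\ \text{label opposite the entry})\]
occurring in colorings which agree with $\xi$. The \textit{behavior} of the part consists of the inputs on its ports, the core of its entry if it has one, whether it is open, and the set of all the relations $R_\xi$.

An \textit{assembly} is formed from at most $\Delta+4$ parts, at most four of which have entries, by pairing all their ports into edges so that the result is a fragment. It is \textit{open} if one of its parts is. It is \textit{safe} if labels can be chosen for all exits from their cores so that, for every choice of labels from the cores of the entries, the assembly has a coloring agreeing with both choices.
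\end{definition}

The number of behaviors depends only on $\Pi$ and $\Delta$, and not on $T$. The choices at the exits of different parts are independent of each other. Hence the safety of an assembly depends only on the behaviors of its parts and on the way their ports are paired.

We will use three kinds of parts. Let $W$ be a marked block and let $\F$ be a set of behaviors.

\begin{itemize}
\item The tile of $W$ is a part. Its exits are the tail half edges of the cuts, and its other stubs are ports, in an order fixed once for each member of $\W_T$. It is open if $W$ has a stub outside the tile.

\item Let $K$ be a collar of $W$. Its cut supplies an entry. Declare at most four of its other stubs to be ports. To each remaining stub attach a part which has one port, no entry, and behavior in $\F$. We call the result a \textit{bush on $K$ over $\F$}. It is open if $W$ has a stub outside $K$ or if one of the attached parts is open. Its behavior depends on the attached parts only through their behaviors.

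\item In the rooted setting, a single root vertex with all of its half edges as ports is a closed part.
\end{itemize}

\begin{definition}\label{def:patchable}
A set $\F$ of behaviors is \textit{sound} if every open assembly, each of whose parts is a root vertex or has behavior in $\F$, is safe. It \textit{covers} a marked block if it contains the behavior of the tile, and the behavior of every bush over $\F$ on every collar of the block.

We say $\Pi$ is \textit{$T$-patchable} if there is a sound $\F$ such that every member of $\W_T$ has a marking covered by $\F$. We say $\Pi$ is \textit{patchable} if it is $T$-patchable for some $T \geq 1$.
\end{definition}

\begin{theorem}\label{thm:iff}
In either setting, an LCL is in $\RON(o(\log n))$ if and only if it is patchable.
\end{theorem}

For the reverse direction, we show here that a patchable problem is easy once a scaffold is known. Scaffolds are constructed in the next two sections.

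\begin{prop}\label{prop:upper}
If $\Pi$ is $T$-patchable, then a deterministic LOCAL algorithm which is given a $(2T+2)$-scaffold can find a $\Pi$-coloring in a constant number of rounds.
\end{prop}

\begin{proof}
Instances of diameter at most $5Ds$ are solved by brute force, so assume the diameter is larger. Then every block is in $\W_T$. Let $\F$ witness patchability, and have each block choose a marking covered by $\F$. All ties are broken using identifiers.

We check that each piece $P$ is now an assembly. If $P$ contains the root, its parts are the root and at most $\Delta$ tiles. Otherwise, group each collar in $P$ with the tiles having one port which are attached to it. This gives at most four bushes over $\F$. What remains is either at most three tiles with several ports, or a single tile which is all of $P$. In every case, each part is a root vertex or has behavior in $\F$.

If no part were open, then no edge would leave the union of $P$ and the blocks meeting it. That union would be the whole instance, which would then have diameter at most $5Ds$. So the assembly is open, and hence safe.

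Each piece first labels its exits as in the definition of safety. The label opposite each entry now lies in the core of that entry, so each piece can then complete its coloring. Every vertex and edge constraint is enforced by some piece, and all steps have radius $O(Ds)$.
\end{proof}

For the forward direction we prove a quantitative form of the contrapositive. The outline is that of \cite{W}. Presenting many disjoint neighborhoods and gluing them in a way hidden from the algorithm is also the method of \cite{D+} for regular trees.

\begin{prop}\label{prop:lower}
There is an absolute constant $\varepsilon > 0$ such that the following holds. If $\Pi$ is not patchable and $n$ is large enough, then every randomized online algorithm with locality at most $\varepsilon \log_\Delta n$ fails with probability greater than $1/n$ on some instance with $n$ vertices.
\end{prop}

\begin{proof}
Let $T$ be the largest integer for which $L^{13} \leq n$. Then $T \geq \varepsilon \log_\Delta n$ for a suitable $\varepsilon$ and all large $n$. Fix an algorithm with locality at most $T$. Implied constants below depend only on $\Pi$ and $\Delta$.

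As $\Pi$ is not $T$-patchable, for each sound $\F$ we can fix a block $W_\F \in \W_T$ none of whose markings is covered by $\F$. Call these the \textit{listed} blocks. There are $O(1)$ of them.

A \textit{test} is a recipe for an assembly. It has a set of \textit{slots}, each naming a listed block together with either its tile or one of its collars. It says how to pair the ports of these tiles, the stubs of these collars other than their entries, and possibly the half edges of one root vertex, so as to form a tree. Once the listed blocks are marked, a test determines an assembly.

\begin{claim}\label{claim:tests}
There is a family of $O(L^4)$ tests, each with at most $S := \Delta+4+4\Delta L$ slots, such that for every marking $\kappa$ of the listed blocks, some test $\Theta(\kappa)$ in the family gives an assembly which is open and not safe.
\end{claim}

\begin{proof}
Given $\kappa$, let $\F_1$ be the set of behaviors of the listed tiles. Let $\F_2$ be the set of behaviors of bushes over $\F_1$ on listed collars, and put $\F = \F_1 \cup \F_2$. All members of $\F_2$ have entries, so a bush over $\F$ is a bush over $\F_1$. Thus $\F$ covers every listed block. If $\F$ were sound, this would contradict the choice of $W_\F$.

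So there is an open assembly which is not safe, whose parts are root vertices or have behaviors in $\F$. Record the following data:
\begin{enumerate}
\item the behavior of the tile of each listed block;
\item the behaviors of the parts of the assembly, which of them is a root vertex, and how their ports are paired;
\item for each of the at most four parts with an entry, a listed collar carrying a bush over $\F_1$ with that behavior.
\end{enumerate}
There are $O(1)$ possibilities for (1) and (2), and $O(L^4)$ for (3).

We build a test from these data alone. For each collar in (3), the core of its entry is recorded in (2) and $\F_1$ is determined by (1). Take the first way, in some fixed order, of choosing its ports and assigning members of $\F_1$ to its other stubs which yields the required behavior. Then realize each required member of $\F_1$ by the first listed tile which has that behavior according to (1). Under $\kappa$, the resulting assembly has the behaviors and pairing in (2), so it is open and not safe. A collar has at most $\Delta L$ stubs, which gives the bound on the number of slots.
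\end{proof}

Let $M = O(L^4)$ be the size of this family, and put
\[\eta = \frac{1}{2|\Sigma| S L} = \Omega(L^{-2}), \qquad N = \lceil 2S/\eta \rceil = O(L^3).\]
Make a \textit{pool} of $N$ disjoint copies of each listed block, with fixed identifiers. We build a random instance from the pool. Choose a test uniformly from the family. Fill its slots with distinct copies of the appropriate whole blocks, uniformly at random, and glue them as the test prescribes.

We may assume that each test in the family is of the form $\Theta(\kappa)$. The filled test then has a stub, because its assembly is open. Each unused copy has a stub too. Attach each of these fragments by one stub to its own vertex on a new path, and cap all other stubs with leaves. In the rooted setting, direct the path downward and attach the fragments by their up stubs. If the filled test contains a root, instead hang the top of the path from one of its stubs. So far we have used $O(L^4)$ vertices. Lengthen the path until there are exactly $n$.

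Present first the tails of all cuts in the pool, in a fixed order, and then the other vertices. The ball of radius $T+1$ around each tail lies in its own copy. Hence what the algorithm sees during the first phase does not depend on any of our random choices.

\begin{claim}
For every value of its random bits, the algorithm fails on this random instance with probability $\Omega(L^{-12})$.
\end{claim}

\begin{proof}
Fixing the random bits fixes the labels given in the first phase. For a cut $e$ of a listed block, let $\kappa(e)$ be the set of labels placed on the tail half edge of $e$ in at least $\eta N$ of the $N$ copies. This set is nonempty since $\eta \leq 1/|\Sigma|$. With probability $1/M$ the chosen test is $\Theta(\kappa)$. Condition on this event.

Reveal first the copies placed in the tile slots. Each of them is uniformly distributed, so a given exit has a label outside its core with probability at most $|\Sigma|\eta$. There are at most $SL$ exits. Hence with probability at least $1/2$, all exits have labels in their cores.

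Suppose this happens. As the assembly is not safe, there are labels in the cores of its entries such that no coloring agrees with them and with the labels on the exits. Now reveal the copies in the collar slots, one at a time. Each has the required label on the relevant cut with conditional probability at least $(\eta N - S)/N \geq \eta/2$. If all of them do, then the answers from the first phase extend to no $\Pi$-coloring. The probability of failure is therefore at least $(\eta/2)^4/(2M) = \Omega(L^{-12})$.
\end{proof}

By averaging, some fixed instance and order make the algorithm fail with probability $\Omega(L^{-12})$. Since $L^{13} \leq n$, this exceeds $1/n$ for large $n$.
\end{proof}

\section{Rooted Trees}

By Propositions \ref{prop:upper} and \ref{prop:lower}, the following gives Theorem \ref{th:rooted} and the rooted case of Theorem \ref{thm:iff}. Clusterings of this kind are also used in \cite{A+}; we include a proof for completeness.

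\begin{prop}\label{prop:rootedscaffold}
In the rooted setting, for each fixed $s \geq 1$, an $s$-scaffold can be found by a deterministic LOCAL algorithm in $O(\log^* n)$ rounds.
\end{prop}

\begin{proof}
We first build sets $A_0 \supset A_1 \supset \cdots$ containing the root. Two members of $A_i$, one an ancestor of the other, will be at distance at least $2^i$. Every vertex will have a member of $A_i$ among its ancestors, or be one, within a distance bounded in terms of $i$. Let $A_0$ be the set of all vertices.

Given $A_i$, make it a rooted tree by joining each vertex to its nearest proper ancestor in $A_i$. Properly color this tree with $\{0,1,2\}$ in $O(\log^* n)$ rounds \cite{CV,GPS}. Let $A_{i+1}$ consist of the root and those $v \in A_i$ which have a parent $p$ and a grandparent $p'$ in this tree such that the color of $p$ exceeds the colors of both $v$ and $p'$. A vertex and its parent cannot both be chosen, so the minimum distance doubles. Among any six consecutive vertices of an upward path, some interior vertex has a larger color than both of its neighbors on the path, and the one below it is chosen. So the distances to $A_{i+1}$ remain bounded.

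Put $g = s+2$ and fix $i$ with $2^i > g$. Let $\delta(v)$ be the distance from $v$ up to the nearest member of $A_i$. Cut the edge from the parent of $v$ to $v$ whenever $\delta(v)$ is a positive multiple of $g$. Along any path down from the root, the first head is at depth $g$, and consecutive heads are at distance between $g$ and $2g$. This gives (2) and (3) of Definition \ref{def:scaffold}. Each piece is entered by at most one cut and has diameter at most $4g \leq Ds$, which gives (1).
\end{proof}

\section{Unrooted Trees}

We now prove Theorem \ref{th:unrooted}. Its first assertion, and the unrooted case of Theorem \ref{thm:iff}, follow from Propositions \ref{prop:upper} and \ref{prop:lower} together with the next result.

\begin{theorem}\label{thm:onlinescaffold}
In the unrooted setting, for each fixed $s \geq 1$, an $s$-scaffold can be found by a deterministic online algorithm with locality $2^{O(\log^* n)}$.
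\end{theorem}

Here and below we use that an online algorithm with locality $T$ can be followed by a LOCAL algorithm with radius $t$, for a total locality of $T+t$. When $v$ is presented, one feeds to the first algorithm all vertices of $B(v,t)$ which it has not yet received.

An online algorithm cannot agree with itself on one root for the whole tree. It can, however, maintain several families of roots, each consistent over short distances.

\begin{definition}\label{def:atlas}
Let $U$ be a set of vertices. A \textit{$k$-atlas of scale $R$ on $U$} assigns to each $v \in U$ one of $k$ colors and a vertex $o(v)$, called its \textit{center}, so that vertices of the same color at distance at most $R$ have the same center. Centers may be arbitrarily far away. An atlas is \textit{given} to an algorithm by telling each $v \in U$ its color and the restriction of $\dist(o(v),\cdot)$ to $B(v,R)$.
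\end{definition}

We first show how to pass from an atlas to a scaffold. Call a set \textit{$r$-connected} if any two of its points are joined by a sequence in the set with steps of length at most $r$. The maximal $r$-connected subsets of a set are its \textit{$r$-components}. The proof below uses the finite union argument from the theory of asymptotic dimension \cite{BD}. Related decompositions drive the algorithms of Qian and Weilacher \cite{QW}.

\begin{lemma}\label{lem:cuts}
There is an absolute constant $D$ with the following property. Given a $4$-atlas of scale $Ds$ on $U$, a LOCAL algorithm can find in $O(Ds)$ rounds a set of cuts such that:
\begin{enumerate}
\item[(a)] each piece meeting $U$ has diameter at most $Ds$ and is entered by at most four cuts;
\item[(b)] condition (2) of Definition \ref{def:scaffold} holds;
\item[(c)] each $3s$-component of the set of endpoints of cuts has diameter at most $Ds$.
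\end{enumerate}
In particular, if $U$ is the set of all vertices then the cuts form an $s$-scaffold.
\end{lemma}

\begin{proof}
Put $b_i = 2000^i s$ for $0 \leq i \leq 4$, and let $b = b_4$ and $t = 1000b$. Define $D$ by $Ds = 50t$.

For each color $i \in \{1,2,3,4\}$, let $H_i$ be the set of vertices $y$ for which there is some $v \in U$ of color $i$ such that $\dist(v,y) \leq 10t$ and $\dist(o(v),y)$ is a positive multiple of $t$. We call $o(v)$ the center of $y$ for color $i$, and use it as a root when speaking of depths, ancestors and descendants near $y$. Members of $H_i$ at distance at most $30t$ have the same center, by the definition of an atlas. In particular this center is well defined. Let $H = H_1 \cup \cdots \cup H_4$.

\begin{claim}\label{claim:union}
If $54(u+2\rho) < t$, then any $u$-connected set whose points are all within distance $\rho$ of $H$ has diameter at most $161(u+2\rho)$.
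\end{claim}

\begin{proof}
Let $r < t$. Two members of $H_i$ at distance at most $r$ have the same center and the same depth, and so the same ancestor $\lfloor r/2 \rfloor$ levels up. Hence the $r$-components of $H_i$ have diameter at most $r$.

Now suppose that the $r$-components of a set $A$ have diameter at most $a$, where $a+2r < t$. Consider a sequence in $A \cup H_i$ with steps of length at most $r$. Its successive visits to $H_i$ are at distance at most $a+2r$, so all its visits to $H_i$ are within $a+2r$ of each other. If there is such a visit, every term is within $a+r$ of one. Thus the $r$-components of $A \cup H_i$ have diameter at most $3a+4r$.

Starting from $A = \emptyset$, this gives the successive bounds $4r$, $16r$, $52r$ and $160r$, provided that $54r < t$. Apply the last bound with $r = u+2\rho$.
\end{proof}

We define sets of cuts $Z_1,\ldots,Z_4$ in turn. At stage $i$, call a vertex \textit{clear} if it is at distance more than $s+1$ from the heads of all earlier cuts. For each $y \in H_i$ and each downward path starting at $y$, take the first clear vertex $y'$ on the path, if there is one. Put in $Z_i$ the cut from the parent of $y'$ to $y'$. We say that this cut \textit{comes from} $y$.

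We check by induction that every downward path of length $b_i$ from $y \in H_i$ contains a clear vertex, so that the heads of $Z_i$ are within $b_i$ of $H_i$. Indeed, vertices which are not clear are within $s+1+b_{i-1}$ of $H$. By Claim \ref{claim:union}, a path of such vertices has length at most $161 \cdot 7b_{i-1} < b_i$. It follows that all the cuts can be found in $O(t)$ rounds. Claim \ref{claim:union} with $u = 3s$ and $\rho = b+1$ gives (c).

For (b), heads from different stages are at distance more than $s+1$. This rules out violations between different stages, and also shows that no edge is cut in both directions. Suppose two cuts of $Z_i$ violate the condition. Then they have the same center, and one head $y''$ is a proper descendant of the other head $y'$, at distance at most $s+1$. The members of $H_i$ from which they come are ancestors of $y''$ whose depths differ by less than $t$, so they are the same vertex. Since $y'$ is clear, $y''$ is not the first clear vertex on its path, a contradiction.

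For (a), let $v \in U$ have color $i$, let $P$ be its piece, and root the tree at $o(v)$. If $v$ has depth less than $2t$, let $w = o(v)$. Otherwise let $w \in H_i$ be the ancestor of $v$ whose depth is a multiple of $t$ and for which $t \leq \dist(w,v) < 2t$. In the second case some cut coming from $w$ has its head on the path from $w$ to $v$. In both cases, then, $P$ consists of descendants of $w$, counting $w$ itself.

Let $\lambda$ be the least multiple of $t$ exceeding the depth of $v$. Every descendant of $w$ at depth $\lambda$ is within $5t$ of $v$, and so lies in $H_i$. The cuts coming from these vertices separate $v$ from all descendants of $w$ of depth at least $\lambda+b$. Hence $P$ has diameter at most $2(3t+b) \leq 8t$.

Finally, fix a color $j$. The cuts of $Z_j$ entering $P$ come from members of $H_j$ at distance at most $8t+2b$ from each other, so they all point away from the same center. Only one edge enters $P$ in that direction. Thus at most four cuts enter $P$.
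\end{proof}

The same lemma lets us reduce the number of colors in an atlas quickly.

\begin{lemma}\label{lem:halve}
Given a $4k$-atlas of scale $Ds$ on the set of all vertices, a LOCAL algorithm can find a $2k$-atlas of scale $s$ on it in $O(Ds)$ rounds.
\end{lemma}

\begin{proof}
Split the colors into groups of four and treat the groups separately. It is then enough to turn a $4$-atlas on a set $U$ into a $2$-atlas on $U$. Apply Lemma \ref{lem:cuts}, and let $Y$ be the set of endpoints of the cuts.

If $v \in U$ is within distance $s$ of $Y$, give it color 1. The points of $Y \cap B(v,s)$ lie in a single $3s$-component of $Y$, and we let $o(v)$ be the vertex of that component with the least identifier. Otherwise give $v$ color 2, and let $o(v)$ be the vertex of its piece with the least identifier.

Two vertices of color 1 at distance at most $s$ use the same component. Two vertices of color 2 at distance at most $s$ lie in the same piece. By (a) and (c), each center is within distance $(D+1)s$, so the new atlas can be computed locally.
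\end{proof}

It remains to build an atlas with few colors online. We will assign ranks up to about $\log n$ to the components seen so far, and each vertex will need to select a rank in a way that nearly agrees with its neighbors. The next lemma makes this selection. Its recursion is patterned on those of Cole and Vishkin \cite{CV} and of the private interior point algorithms \cite{BNS,BNSV}.

A \textit{profile of length $J$ in $K$} is a sequence of integers $1 \leq p_0 \leq \cdots \leq p_J \leq K$. Profiles $p$ and $p'$ are \textit{close} if $p_j \leq p'_{j+1}$ and $p'_j \leq p_{j+1}$ for all $j < J$.

\begin{lemma}\label{lem:select}
For each $K$ there are $k \leq \log^* K + O(1)$ and $J \leq 2^{k+1}$, and a map assigning to each profile $p$ of length $J$ in $K$ one of $2^{k+1}$ colors and an integer value $m \in [p_0,p_J]$, such that close profiles with the same color have the same value.
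\end{lemma}

\begin{proof}
For $K \leq 2$, take $k = J = 0$ and let $p_0$ be both the color and the value. For $K \geq 3$, suppose we have such a map for $K' = 1+\lfloor \log_2 K \rfloor$ with length $J$. We construct one for $K$ with length $2J+2$ and twice as many colors. The stated bounds then follow by induction, with $J = 2^{k+1}-2$.

Let $\nu(m)$ be one plus the exponent of $2$ in $m$. Put $a = J+1$. For a profile $p$ of length $2a$, let $I_j$ be the integer interval $[p_{a-j},p_{a+j}]$, and let $q_j$ be the maximum of $\nu$ on $I_{j+1}$ for $j \leq J$. Then $q$ is a profile of length $J$ in $K'$. If $p$ and $p'$ are close, then $I_j \subset I'_{j+1}$ and $I'_j \subset I_{j+1}$ for $j < a$, so $q$ and $q'$ are close.

Let $i$ and $\ell$ be the color and value of $q$, and put $w = 2^{\ell-1}$. Since $\ell \leq q_J$, the interval $I_a = [p_0,p_{2a}]$ contains a multiple of $w$. Since $\ell \geq q_0$, the interval $I_1$ contains no multiple of $2w$, and so at most one multiple of $w$. Let $m^+$ be the least multiple of $w$ with $m^+ \geq p_a$. Set $m = m^+$ if $m^+ \in I_a$, and $m = m^+-w$ otherwise. In both cases $m \in I_a$. Give $p$ the value $m$ and the color $(i,\ m/w \bmod 2)$.

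Suppose $p$ and $p'$ are close and have the same color. Then they have the same $\ell$ and $w$. Say $p_a \leq p'_a$, so that $[p_a,p'_a] \subset I_1$. If $p'_a \leq m^+$, then $m$ and $m'$ both lie in $\{m^+-w,m^+\}$. Otherwise $m^+ \in I_1$, so $m = m^+$. It is the only multiple of $w$ in $I_1$, so $m' \in \{m^+,m^++w\}$. In either case the parity in the color forces $m = m'$.
\end{proof}

The next proof merges components by rank. Keeping the structure of the larger component at each merge is also the idea behind the online $3$-coloring algorithm for bipartite graphs in \cite{AELMSS}.

\begin{prop}\label{prop:atlas}
There is $k \leq \log^* n + O(1)$ such that for every $R \geq 1$, a deterministic online algorithm with locality $O(2^k R)$ can output a $2^{k+1}$-atlas of scale $R$ on the set of all vertices.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:select} with $K = 1+\lfloor \log_2 n \rfloor$. When $v$ is presented, call the vertices of $B(v,(J+1)R)$ \textit{exposed}. With locality $(J+1)R+1$, the algorithm knows the forest induced by the exposed vertices. It maintains a \textit{rank} and a \textit{center} for each component of this forest.

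The component containing the new ball absorbs some of the old components. If it absorbs none, it gets rank $1$ and center $v$. If exactly one absorbed component has the largest rank, it inherits the rank and center of that component. Otherwise its rank is one more than the largest absorbed rank, and its center is $v$. A component of rank $m$ has at least $2^{m-1}$ vertices, so ranks are at most $K$.

Let $h(x)$ be the rank of the component of $x$ just after $x$ is first exposed. For $m \geq h(x)$, let $o_m(x)$ be the center of the last component, over the whole run, which contains $x$ and has rank at most $m$. We need two observations.
\begin{enumerate}
\item The vertex $o_m(x)$ is known as soon as the component of $x$ has rank at least $m$. This is because ranks never decrease, and the center of the component of $x$ changes only when its rank does.
\item If $h \leq m$ on a path, then $o_m$ is constant on that path. This is because, when the last of its vertices is exposed, the whole path lies in one component of rank at most $m$.
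\end{enumerate}

When $v$ is presented, let $p_j$ be the maximum of $h$ on $B(v,(j+1)R)$, for $j \leq J$. Give $v$ the color of the profile $p$. Let $m$ be the value of $p$, and put $o(v) = o_m(v)$. The component of $v$ has rank at least $p_J \geq m$, so this center is known by (1). It lies in the same component as $B(v,R)$, so its distances to the vertices of that ball are known too.

Suppose $\dist(u,v) \leq R$ and $u$ and $v$ have the same color. Their profiles are close, so they have the same value $m$. The path between them lies in $B(v,R)$, where $h \leq p_0 \leq m$. By (2), they have the same center.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onlinescaffold}]
Take $k$ from Proposition \ref{prop:atlas}, where we may assume $k \geq 1$, and use it with $R = D^k s$. Applying Lemma \ref{lem:halve} $k-1$ times gives a $4$-atlas of scale $Ds$. Lemma \ref{lem:cuts} then gives an $s$-scaffold. The total locality is $O(2^k D^k s) = 2^{O(\log^* n)}$.
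\end{proof}

We finish with the second assertion of Theorem \ref{th:unrooted}, for which the example is proper $3$-coloring. Given a $1$-scaffold, give the third color to the head of each cut. By condition (2) of Definition \ref{def:scaffold}, no two heads are adjacent. Each component of the remaining forest lies within one piece, so it can be colored with the first two colors in a constant number of rounds. Theorem \ref{thm:onlinescaffold} therefore puts $3$-coloring in $\ON(2^{O(\log^* n)})$. On the other hand, Linial \cite{Linial} showed that for large $\Delta$ it requires $\Omega(\log n)$ rounds in the LOCAL model, even on trees.

\end{document}
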